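\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb,amsthm,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Plambda{(1.1)_{\lambda}}
\def\Pext{(1.1)_{\lambda^\star}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\capa}{Cap}

\begin{document}

\begin{frontmatter}

\title{Regularity of the extremal solution of complex Monge--Amp\`ere
equations in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Gelfand problem $\det(u_{j\bar k})=\lambda f(-u)$ in a strictly
pseudoconvex domain of $\CC^n$, with $f$ positive and nondecreasing. We prove
that the $L^\infty$ norm of a semi-stable solution is controlled by its
Monge--Amp\`ere mass, with a constant that depends only on the domain. We
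deduce that there is no critical dimension. If $f(t)/t^n\to+\infty$, the
extremal solution is smooth up to the boundary for every $n\geq2$, provided
that the domain is strictly star-shaped or that $f^{1/n}$ is convex.
\end{abstract}

\end{frontmatter}

\section{Introduction}
Let $\Omega\subset\CC^n$, $n\geq 2$, be a smooth bounded strictly pseudoconvex
domain. Thus $\Omega=\{\rho<0\}$, where $\rho$ is smooth and strictly
plurisubharmonic near $\overline\Omega$ and $\nabla\rho\neq0$ on
$\partial\Omega$. We are concerned with the problem
\stepcounter{equation}
$$
\left\{
\begin{array}{rcll}
\det(u_{j\bar k})&=&\lambda f(-u)&\textrm{in }\Omega,\\
u&=&0&\textrm{on }\partial \Omega,
\end{array}
\right. \eqno{(1.1)_{\lambda}}
$$
where $\lambda>0$ and $f\in C^\infty(\mathbb{R})$ is positive and
nondecreasing. By a solution we always mean a plurisubharmonic solution in
$C^\infty(\overline\Omega)$. For $f(t)=e^t$, solutions are potentials of
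K\"ahler--Einstein metrics with positive Ricci curvature.

Suppose that
\begin{equation}\label{superlinear}
\lim_{t\to+\infty}\frac{f(t)}{t^n}=+\infty .
\end{equation}
Then there is $\lambda^\star\in(0,+\infty)$ such that $\Plambda$ has no
solution for $\lambda>\lambda^\star$ and has a \textit{minimal solution}
$u_\lambda$, the one of smallest absolute value, for $\lambda<\lambda^\star$
(see Lemma~\ref{lem:branch}). Minimal solutions are \textit{semi-stable}. For a
solution $u$ this means that
\begin{equation}\label{semi}
\int_\Omega \lambda f'(-u)\varphi^2\,dV\leq
\int_\Omega U^{j\bar k}\varphi_j\varphi_{\bar k}\,dV
\end{equation}
for every real Lipschitz function $\varphi$ vanishing on $\partial\Omega$. Here
$(U^{j\bar k})$ is the cofactor matrix of $(u_{j\bar k})$, and repeated indices
are summed. The decreasing limit
$$
u^\star:=\lim_{\lambda\uparrow\lambda^\star}u_\lambda
$$
is the \textit{extremal solution}. We ask whether it is bounded. This is the
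counterpart, for the complex Monge--Amp\`ere operator, of the problem posed for
the Laplacian by Brezis and V\'azquez \cite{BV97}.

For the real Monge--Amp\`ere operator, Alexandrov's maximum principle bounds a
solution by its total mass. No such bound holds in the complex case. Our first
result says that semi-stability restores it. For its second part we assume that
\begin{equation}\label{transversal}
\begin{array}{c}
\textrm{there is a vector field }X=X^j\partial_{z_j},\textrm{ holomorphic near }
\overline\Omega,\\
\textrm{such that }\ {\rm Re}\,X\rho>0\ \textrm{ on }\partial\Omega .
\end{array}
\end{equation}
If $\Omega$ is convex, or just strictly star-shaped with respect to a point
$z^0$, we can take $X^j=z_j-z^0_j$.

\begin{theorem}\label{thm:apriori}
Let $f$ be smooth, positive, and nondecreasing. Let $u$ be a semi-stable
solution of $\Plambda$ and $T:=\|u\|_{L^\infty(\Omega)}$. Then
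\begin{equation}\label{alexandrov}
T^n\leq C\int_{\{u<-T/2\}}\det(u_{j\bar k})\,dV.
\end{equation}
If $\Omega$ satisfies \eqref{transversal}, then also
\begin{equation}\label{universal}
T\leq C\|u\|_{L^1(\Omega)}
\qquad\textrm{and}\qquad
\lambda f(T/C)\leq C\,T^n .
\end{equation}
The constant $C$ depends only on $\Omega$.
\end{theorem}

\begin{theorem}\label{thm:extremal}
Let $n\geq2$ and let $f$ be smooth, positive, nondecreasing, and satisfy
\eqref{superlinear}. Assume one of the following:
\begin{itemize}
\item[{\rm (a)}] $\Omega$ satisfies \eqref{transversal};
\item[{\rm (b)}] $f^{1/n}$ is convex in $[0,+\infty)$;
\item[{\rm (c)}] $\liminf_{t\to+\infty}tf'(t)/f(t)>n$.
\end{itemize}
Then $u^\star\in C^\infty(\overline\Omega)$ and $u^\star$ solves $\Pext$. In
particular, $\Plambda$ has a solution if and only if $\lambda\leq\lambda^\star$.
\end{theorem}

For $-\Delta v=\lambda f(v)$ in a domain of $\mathbb{R}^N$ the answer depends
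on the dimension. The extremal solution was shown to be bounded by Crandall and
Rabinowitz \cite{CR75} for $f(t)=e^t$ and $N\leq9$, by Nedev \cite{Nedev} for
convex $f$ and $N\leq3$, and by Cabr\'e \cite{Cabre10} for general $f$ in convex
domains with $N\leq4$. Cabr\'e, Figalli, Ros-Oton, and Serra \cite{CFRS} reached
the optimal range $N\leq9$.

Much less is known about $\Plambda$. The right-hand side is nonincreasing in
$u$, so the comparison principle gives no a priori bound. Guan \cite{Guan},
extending \cite{CKNS}, proved existence in the presence of a subsolution.
Badiane and Zeriahi \cite{BZ} solved the eigenvalue problem, and variational
existence results are obtained in \cite{CLMZ}. For $f(t)=e^t$, Berman and
Berndtsson \cite{BB} and Guedj, Kolev, and Yeganefar \cite{GKY} construct
solutions whose total mass lies below a threshold, and Chen and Ma \cite{CM}
study radial symmetry in the ball. To our knowledge, no bound for $u^\star$ was
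known without symmetry assumptions, even for the exponential.

The proof of Theorem~\ref{thm:apriori} rests on a geometric inequality for a
single level set of a plurisubharmonic function. It plays the role of Carleman's
isoperimetric inequality for level lines in the plane. We write $P_r$ for the
polydisc $\{|z_1|<r,\dots,|z_n|<r\}$ and $|E|$ for Lebesgue measure.

\begin{proposition}\label{prop:level}
There are constants $\ell_0$ and $C$, depending only on $n$, with the following
property. Let $w\leq0$ be smooth and plurisubharmonic near $\overline{P_2}$, let
$-t<0$ be a regular value of $w$, and let $E:=\{w<-t\}$. If
$|E\cap P_2|\leq e^{-\ell}$ for some $\ell\geq\ell_0$, then
\begin{equation}\label{level}
|E\cap P_1|\leq \frac{Ct}{\ell}\int_{\{w=-t\}\cap P_2}\frac{dS}{|\nabla w|}
+e^{-\frac{\ell}{2n}}\,|E\cap P_2| .
\end{equation}
\end{proposition}

Combining a geometric inequality on level sets with the stability condition,
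tested with a truncation of the solution, is an idea of Cabr\'e \cite{Cabre10}.
His test function contains the factor $|\nabla u|$, which we cannot control
here, so ours depend on $u$ alone. The difficulty is then that $f'$ may be
concentrated on a very thin set of levels. The volume estimates of
pluripotential theory say nothing about such a set, whereas \eqref{level}
applies to almost every level. Inserted in \eqref{semi}, it makes the
Monge--Amp\`ere mass of the sublevel sets decay superlinearly. An iteration in
the manner of De Giorgi and Ko{\l}odziej \cite{Kol} then gives
\eqref{alexandrov}. Hypothesis \eqref{transversal} enters only through a
Pohozaev identity, which rules out concentration at the boundary.

\begin{remark}
(i) Estimate \eqref{alexandrov} fails without semi-stability. In the unit ball,
the functions
$(n+1)\log\frac{\varepsilon^2+|z|^2}{\varepsilon^2+1}$ solve $\Plambda$ with
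$f(t)=e^t$ and $\lambda=(n+1)^n\varepsilon^2(1+\varepsilon^2)^{-n-1}$. They blow
up as $\varepsilon\to0$ while their total mass stays bounded.

(ii) Cases (b) and (c) hold in every strictly pseudoconvex domain and include
$e^t$ and $(1+t)^p$, $p>n$. We do not know whether \eqref{transversal} can be
dropped when $f$ satisfies neither (b) nor (c).
\end{remark}

Section~\ref{section2} contains the proof of Proposition~\ref{prop:level}.
Theorem~\ref{thm:apriori} is proved in section~\ref{section3} and
Theorem~\ref{thm:extremal} in section~\ref{section4}.

\section{Inequalities for level sets. Proof of
Proposition~\ref{prop:level}}\label{section2}

We begin with one complex variable. Let $D_r(x)\subset\CC$ be the disc of center
$x$ and radius $r$, and $D_r:=D_r(0)$.

\begin{lemma}\label{lem:plane}
Let $w\leq0$ be smooth and subharmonic in $D_2$, let $-t<0$ be a regular value
of $w$, and let $E:=\{w<-t\}$. If $|E|\leq\theta\leq1/4$, then
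$$
|E\cap D_1|\leq\frac{Ct}{\log(1/\theta)}\int_{\{w=-t\}}\frac{ds}{|\nabla w|},
$$
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $x\in E\cap D_1$. The density of $E$ in $D_r(x)$ equals $1$ for small $r$
and is at most $1/\pi$ for $r=\sqrt\theta$. Hence it equals $1/2$ for some
$r=r_x\leq\sqrt\theta$. By the relative isoperimetric inequality, the set
$\Gamma_x:=\{w=-t\}\cap D_r(x)$ has length at least $cr$.

The function $W:=\max\{w,-t\}$ is subharmonic with values in $[-t,0]$, and
$\Delta W\geq|\nabla w|\,ds$ on $\{w=-t\}$. By Jensen's formula, the difference
between the means of $W$ on $\partial D_1(x)$ and on $\partial D_r(x)$ is at
least $\frac1{2\pi}\log(1/r)\,\Delta W(D_r(x))$. Therefore
$$
\int_{\Gamma_x}|\nabla w|\,ds\leq\frac{2\pi t}{\log(1/r)}
\leq\frac{4\pi t}{\log(1/\theta)},
$$
and the Cauchy--Schwarz inequality gives
$$
c^2r_x^2\leq\frac{4\pi t}{\log(1/\theta)}\int_{\Gamma_x}\frac{ds}{|\nabla w|}.
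$$
By Vitali's lemma there are disjoint discs $D_{r_x}(x)$ such that the discs
$D_{5r_x}(x)$ cover $E\cap D_1$. We conclude by summing over them.
\end{proof}

\begin{proof}[Proof of Proposition~{\rm\ref{prop:level}}]
Set $\theta:=e^{-\ell/(2n)}$, and choose $\ell_0$ so that $\theta\leq1/4$. Let
$\Sigma:=\{w=-t\}\cap P_2$ and $V:=|E\cap P_2|$. Let
$\pi_j:\CC^n\to\CC^{n-1}$ be the projection that omits $z_j$, and let
$\nabla_j$ be the real gradient in the variable $z_j$. Denote by $G_j$ the set
of $z'\in D_1^{n-1}$ for which the slice $E\cap P_2\cap\pi_j^{-1}(z')$ has area
at most $\theta$.

The Jacobian of $\pi_j|_\Sigma$ in the coarea formula is
$|\nabla_jw|/|\nabla w|$. In particular, by Sard's theorem, $-t$ is a regular
value of $w$ restricted to $P_2\cap\pi_j^{-1}(z')$ for a.e.\ $z'$. These
restrictions are subharmonic. We apply Lemma~\ref{lem:plane} to them and
integrate over $G_j$:
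\begin{align*}
|E\cap P_1\cap\pi_j^{-1}(G_j)|
&\leq\frac{Ct}{\ell}\int_{G_j}\int_{\Sigma\cap\pi_j^{-1}(z')}
\frac{ds}{|\nabla_jw|}\,dV(z')\\
&\leq\frac{Ct}{\ell}\int_\Sigma\frac{dS}{|\nabla w|}.
\end{align*}

It remains to estimate the set $Z$ of points $z\in P_1$ with
$\pi_jz\notin G_j$ for all $j$. Chebyshev's inequality gives
$|\pi_j(Z)|\leq V/\theta$. The Loomis--Whitney inequality, in the product of $n$
copies of $\CC$, and the bound $V\leq\theta^{2n}$ yield
$$
|Z|^{n-1}\leq\prod_{j=1}^n|\pi_j(Z)|\leq V^n\theta^{-n}\leq V^{n-1}\theta^{n}.
$$
Thus $|Z|\leq\theta V$, and \eqref{level} follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:apriori}}\label{section3}

Replacing $f$ by $\lambda f$, we assume in this section that $\lambda=1$.
Positive constants $c$ and $C$ depend only on $\Omega$. We set $v:=-u$, so that
$0<v\leq T$ in $\Omega$, and
$$
\mu(t):=|\{v>t\}|,\qquad M(t):=\int_{\{v>t\}}f(v)\,dV .
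$$

We need three standard facts. Recall that the Bedford--Taylor capacity
$\capa(K,\Omega)$ of a Borel set $K$ is the supremum of $\int_K(dd^c\phi)^n$
over plurisubharmonic functions $\phi:\Omega\to[-1,0]$. The comparison principle
gives (see \cite{Kol,GZ})
\begin{equation}\label{cap1}
\tau^n\capa(\{v>t+\tau\},\Omega)\leq C M(t)\qquad\textrm{for }t\geq0,\ \tau>0.
\end{equation}
Next, let $B_r\subset\CC^n$ be the ball of radius $r$ centered at the origin and
fix $R:=8\sqrt n$. Then (see \cite{Kol,ACKPZ})
\begin{equation}\label{cap2}
|K|\leq C\exp\big(-c\,\capa(K,B_R)^{-1/n}\big)\qquad
\textrm{for Borel sets }K\subset B_{R/2}.
\end{equation}
Finally, by \cite[Theorem~4.4.5]{Hor}, every plurisubharmonic function $\psi<1$
in $B_1$ with $\psi(0)=0$ satisfies
\begin{equation}\label{skoda}
\int_{B_{1/2}}e^{-\psi}\,dV\leq C.
\end{equation}

To work uniformly up to the boundary we use the usual nonisotropic Whitney
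covering. For $p\in\Omega$ and $h\in\CC^n$ put
$$
d_p:=-\rho(p),\qquad
\|h\|_p^2:=\frac{|h|^2}{d_p}+\frac{|\rho_j(p)h_j|^2}{d_p^2}.
$$
If $\|q-p\|_p\leq\delta$ with $\delta$ small, Taylor's formula gives
$|\rho(q)-\rho(p)|\leq C\delta d_p$ and
$|(\rho_j(q)-\rho_j(p))h_j|\leq C\delta d_p\|h\|_p$. Hence we can fix
$\delta=\delta(\Omega)>0$ such that $\|q-p\|_p\leq\delta$ implies
\begin{equation}\label{slow}
q\in\Omega,\qquad \tfrac12d_p\leq d_q\leq2d_p,\qquad
\tfrac12\|\cdot\|_p\leq\|\cdot\|_q\leq2\|\cdot\|_p .
\end{equation}
For each $p$ choose a complex affine map $A_p$ with
$\|A_p(z)-p\|_p=\delta|z|/R$. Then \eqref{slow} holds for all $q\in A_p(B_R)$.

Let $\mathcal P\subset\Omega$ be maximal among the sets for which the ellipsoids
$A_p(B_{1/6})$, $p\in\mathcal P$, are disjoint. For any $q\in\Omega$, the set
$A_q(B_{1/6})$ meets one of these ellipsoids, and then $q\in A_p(B_{5/6})$ by
\eqref{slow}. Thus the sets $A_p(P_1)$, $p\in\mathcal P$, cover $\Omega$. By
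\eqref{slow} and a comparison of volumes, each point of $\Omega$ lies in at most
$C$ of the sets $A_p(B_R)$, $p\in\mathcal P$.

The first lemma does not use semi-stability.

\begin{lemma}\label{lem:volume}
For all $p\in\Omega$, $t\in[0,T)$, and $\tau>0$,
$$
|\{v\circ A_p>t+\tau\}\cap P_2|\leq C\exp\big(-c\,\tau M(t)^{-1/n}\big).
$$
\end{lemma}

\begin{proof}
Call $K$ the set on the left, and note that $K\subset B_{R/2}$. The function
$\psi:=e^{\rho/d_p}$ is plurisubharmonic in $\Omega$ and $0<\psi<1$. By
\eqref{slow}, its Levi form is at least $c\|\cdot\|_p^2$ in $A_p(B_R)$. Hence
$\psi\circ A_p-c_0|z|^2/R^2$ is plurisubharmonic in $B_R$ for some
$c_0=c_0(\Omega)\in(0,1)$.

Given a plurisubharmonic function $\phi:B_R\to[-1,0]$, define $\Phi:=\psi$
outside $A_p(B_R)$, and
$$
\Phi\circ A_p:=\psi\circ A_p-c_0\frac{|z|^2}{R^2}
+c_0\max\Big\{\frac{|z|^2}{R^2},\frac34+\frac\phi2\Big\}\quad\textrm{in }B_R.
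$$
The maximum equals its first entry near $\partial B_R$ and its second entry in
$B_{R/2}$. So $\Phi$ is plurisubharmonic in $\Omega$, $0\leq\Phi\leq2$, and
$$
\int_{A_p(K)}(dd^c\Phi)^n\geq\Big(\frac{c_0}2\Big)^n\int_K(dd^c\phi)^n .
$$
Taking the supremum over $\phi$ and using \eqref{cap1}, we obtain
$$
\capa(K,B_R)\leq C\capa(A_p(K),\Omega)\leq C\tau^{-n}M(t).
$$
The lemma now follows from \eqref{cap2}.
\end{proof}

We turn to semi-stability. The cofactor matrix satisfies
$\partial_{\bar k}U^{j\bar k}=0$ and $U^{j\bar k}u_{l\bar k}=f(v)\delta_{jl}$.
In particular,
\begin{equation}\label{div}
\partial_{\bar k}\big(U^{j\bar k}u_j\big)=nf(v).
\end{equation}
Let $\Psi$ be continuous and piecewise $C^1$ with $\Psi(0)=0$, and let
$\Theta(t):=\int_0^t\Psi'(s)^2\,ds$. For $\varphi=\Psi(v)$ we have
$U^{j\bar k}\varphi_j\varphi_{\bar k}
=-U^{j\bar k}u_j\,\partial_{\bar k}\Theta(v)$. Integrating by parts in
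\eqref{semi}, we find
\begin{equation}\label{semi2}
\int_\Omega f'(v)\Psi(v)^2\,dV\leq n\int_\Omega f(v)\Theta(v)\,dV .
\end{equation}

\begin{lemma}\label{lem:decay}
There is $\ell_1=\ell_1(\Omega)$ with the following property. Let $a\geq0$ and
$\ell\geq\ell_1$, and assume that $|\{v\circ A_p>a\}\cap P_2|\leq e^{-\ell}$ for
every $p\in\Omega$. Then
$$
M(a+2\tau)\leq\frac{CT}{\ell\,\tau}\,M(a)\qquad\textrm{for all }\tau>0 .
$$
\end{lemma}

\begin{proof}
Let $s\in(a,T)$ be a regular value of $v$. We apply
Proposition~\ref{prop:level} to $w=u\circ A_p$ at the level $-s$. The measure
$dS/|\nabla w|$ on this level set is the limit of
$(2\varepsilon)^{-1}\chi_{\{|w+s|<\varepsilon\}}dV$, so under $A_p$ it is
multiplied by the same Jacobian as the volume. Going back to the original
variables and summing over $p\in\mathcal P$, we get
$$
\mu(s)\leq\frac{CT}{\ell}\int_{\{v=s\}}\frac{dS}{|\nabla v|}
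+Ce^{-\frac{\ell}{2n}}\mu(s).
$$
The last term is absorbed if $\ell_1$ is large. By Sard's theorem and the coarea
formula, for every $b\geq a$ and every continuous $g\geq0$,
\begin{equation}\label{coarea}
\int_b^\infty g(s)\mu(s)\,ds\leq\frac{CT}{\ell}\int_{\{v>b\}}g(v)\,dV .
\end{equation}

Now take $\Psi(t)=\min\{1,(t-a)^+/\tau\}$ in \eqref{semi2}. Since $f'\geq0$ and
$\Theta\leq\tau^{-1}\chi_{(a,\infty)}$, we obtain
$\int_{\{v>a+\tau\}}f'(v)\,dV\leq nM(a)/\tau$. Therefore \eqref{coarea}, with
$g=f'$ and with $g=f$, gives
$$
\int_{a+\tau}^\infty f'\mu\,ds\leq\frac{CT}{\ell\,\tau}M(a),
\qquad
\int_a^\infty f\mu\,ds\leq\frac{CT}{\ell}M(a).
$$
For $s\in(a+\tau,a+2\tau)$, Fubini's theorem yields
$$
M(a+2\tau)\leq M(s)=f(s)\mu(s)+\int_s^\infty f'(r)\mu(r)\,dr .
$$
We conclude by averaging over $s$.
\end{proof}

The last ingredient is a Pohozaev identity. For the dilation field it is due to
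Li \cite{Li}; we include the short proof for a general holomorphic field.

\begin{lemma}\label{lem:pohozaev}
If $\Omega$ satisfies \eqref{transversal}, then
$$
M(0)\leq CT^n\qquad\textrm{and}\qquad
\int_{\partial\Omega}|\nabla u|^{n+1}\,dS\leq CT^{n+1}.
$$
\end{lemma}

\begin{proof}
By Hopf's lemma, $u=\gamma\rho$ with $\gamma$ smooth and positive in
$\overline\Omega$. On $\partial\Omega$, the quantity
$U^{j\bar k}u_ju_{\bar k}$ equals $\sum_j|u_j|^2$ times the determinant of
$(u_{j\bar k})$ restricted to the complex tangent space. This restriction is
$\gamma$ times the Levi form of $\rho$. Hence, on $\partial\Omega$, the function
$\omega:=U^{j\bar k}u_ju_{\bar k}/|\nabla u|$ is comparable to $|\nabla u|^n$.
Moreover ${\rm Re}\,Xu\geq c|\nabla u|$ there, by \eqref{transversal}.

Let $F(t):=\int_0^tf(s)\,ds$. Since $X$ is holomorphic, \eqref{div} gives
$$
\partial_{\bar k}\big(Xu\;U^{j\bar k}u_j\big)=(n+1)f(v)Xu=-(n+1)X\big(F(v)\big).
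$$
Integrating this identity and \eqref{div}, we obtain
$$
\int_{\partial\Omega}Xu\;\omega\,dS=(n+1)\int_\Omega F(v)\,\partial_jX^j\,dV,
\qquad
\int_{\partial\Omega}\omega\,dS=nM(0).
$$
As $f$ is nondecreasing, $F(v)\leq Tf(v)$. Taking real parts and using H\"older's
inequality,
$$
c\,M(0)^{\frac{n+1}n}\leq\int_{\partial\Omega}|\nabla u|^{n+1}\,dS\leq CT\,M(0).
$$
Both estimates follow.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:apriori}}]
\textit{Step 1: proof of \eqref{alexandrov}.} We claim that
\begin{equation}\label{iteration}
M(t+3\tau)\leq\frac{CT}{\tau^2}\,M(t)^{1+\frac1n}
\qquad\textrm{for }0\leq t<T,\ 0<\tau\leq T.
\end{equation}
Let $\sigma:=\tau M(t)^{-1/n}$. If $\sigma$ exceeds a large constant $C_1$, then
Lemma~\ref{lem:volume} shows that Lemma~\ref{lem:decay} applies with $a=t+\tau$
and $\ell=c\sigma$. This gives \eqref{iteration}. If $\sigma\leq C_1$, then
$T\tau^{-2}M(t)^{1/n}\geq1/C_1$, and \eqref{iteration} holds because $M$ is
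nonincreasing.

Set $t_i:=(3-2^{-i})T/4$ and $y_i:=M(t_i)/T^n$ for $i\geq0$. By
\eqref{iteration}, $y_{i+1}\leq C4^iy_i^{1+1/n}$. If $y_0$ were below a small
constant, induction would give $y_i\leq4^{-ni}y_0$, and hence $M(3T/4)=0$. This
is impossible, since $f>0$ and $\max v=T$. Thus $M(T/2)\geq cT^n$, which is
\eqref{alexandrov}.

\smallskip
From now on we assume \eqref{transversal}, and we define
$$
m:=\sup_{p\in\Omega}\ \inf_{A_p(P_1)}v\ \in(0,T].
$$

\textit{Step 2: $m\geq cT$.} Given $p\in\Omega$, let $w:=u\circ A_p$. There is
$z^0\in\overline{P_1}$ with $w(z^0)\geq-m$. The ball of center $z^0$ and radius
$6\sqrt n$ lies in $B_R$, and the concentric ball of half the radius contains
$P_2$. Applying \eqref{skoda}, rescaled to this ball, to $(w-w(z^0))/m$, we get
$\int_{P_2}e^{-w/m}\,dV\leq C$. Therefore
$$
|\{v\circ A_p>T/4\}\cap P_2|\leq Ce^{-\frac{T}{4m}}\qquad
\textrm{for all }p\in\Omega .
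$$
If $T/m$ is below a large constant there is nothing to prove. Otherwise
Lemma~\ref{lem:decay} applies with $a=T/4$, $\ell=T/(8m)$, and $\tau=T/8$.
Combined with Step~1 and Lemma~\ref{lem:pohozaev}, it gives
$$
cT^n\leq M(T/2)\leq C\,\frac mT\,M(0)\leq CmT^{n-1}.
$$

\textit{Step 3: no concentration at the boundary.} By Step~2 there is
$p\in\Omega$ such that $v\geq cT$ in $A_p(P_1)$. Write $d:=d_p$. The determinant
of the Hermitian form $\|\cdot\|_p^2$ is at most $Cd^{-n-1}$, so
\begin{equation}\label{cellvolume}
|A_p(P_{1/2})|\geq c\,d^{n+1}.
\end{equation}
We claim that $d\geq c$. To prove it we may assume that $d$ is small.

Let $x\in A_p(P_{1/2})$ and let $\bar x$ be its nearest point on
$\partial\Omega$. By \eqref{slow}, $|x-\bar x|\leq Cd$. Since
$\|h\|_p\leq C|h|/d$, the Euclidean ball of center $x$ and radius $2c_1d$ lies in
$A_p(P_1)$ for some $c_1=c_1(\Omega)>0$. The function $v$ is nonnegative and
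superharmonic. We compare it with a radial harmonic function in the annulus
$c_1d<|z-x|<|x-\bar x|$ and find $|\nabla u(\bar x)|\geq cT/d$.

Let $\Gamma\subset\partial\Omega$ be the set of all these points $\bar x$. The
set $A_p(P_{1/2})$ is covered by normal segments of length $Cd$ issuing from
$\Gamma$. By \eqref{cellvolume}, $\Gamma$ has surface measure at least $cd^n$.
Lemma~\ref{lem:pohozaev} now gives
$$
c\,d^n\Big(\frac Td\Big)^{n+1}\leq\int_{\partial\Omega}|\nabla u|^{n+1}\,dS
\leq CT^{n+1},
$$
which proves the claim.

By the claim and \eqref{cellvolume}, $v\geq cT$ on a set of measure at least
$c$. Hence $\|u\|_{L^1(\Omega)}\geq cT$ and $f(cT)\leq CM(0)\leq CT^n$. This is
\eqref{universal}.
\end{proof}

\section{Proof of Theorem~\ref{thm:extremal}}\label{section4}

We use two known results on the Dirichlet problem.

\smallskip
\noindent(A) \textit{Let $\psi\in C^\infty(\overline\Omega\times\mathbb{R})$ be
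positive. Suppose that $\underline u\in C^2(\overline\Omega)$ is strictly
plurisubharmonic, vanishes on $\partial\Omega$, and satisfies
$\det(\underline u_{j\bar k})\geq\psi(z,\underline u)$. Then the equation
$\det(u_{j\bar k})=\psi(z,u)$ has a plurisubharmonic solution
$u\in C^\infty(\overline\Omega)$ with $u=0$ on $\partial\Omega$ and
$u\geq\underline u$.}

\smallskip
\noindent(B) \textit{Let $0<\lambda_0\leq\lambda_1$ and $T_0>0$. The solutions of
$\Plambda$ with $\lambda\in[\lambda_0,\lambda_1]$ and
$\|u\|_{L^\infty(\Omega)}\leq T_0$ are uniformly bounded in
$C^k(\overline\Omega)$ for every $k$.}

\smallskip
Statement (A) is \cite[Theorem~1.1]{Guan}. Statement (B) consists of the a priori
estimates of \cite{CKNS,Guan}; see also \cite[section~3]{BZ} for the gradient
bound. They apply because such solutions lie above a fixed multiple of $\rho$,
which is a subsolution once $f$ is modified beyond $T_0$ so as to be bounded.

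\begin{lemma}\label{lem:branch}
Assume \eqref{superlinear}, and let $\lambda^\star$ be the supremum of the values
$\lambda$ for which $\Plambda$ has a solution. Then $0<\lambda^\star<+\infty$.
For each $\lambda\in(0,\lambda^\star)$ there is a solution $u_\lambda$ that lies
above all other solutions. It is semi-stable and nonincreasing in $\lambda$.
\end{lemma}

\begin{proof}
The function $\rho$ is a subsolution for small $\lambda$, so $\lambda^\star>0$ by
(A). By the arithmetic-geometric mean inequality and \eqref{superlinear}, every
solution satisfies $\Delta u\geq c_f\lambda^{1/n}|u|$ with $c_f>0$. Testing with
the first Dirichlet eigenfunction of the Laplacian, we see that
$\lambda^\star<+\infty$. A solution is a subsolution for all smaller parameters.
Hence $\Plambda$ is solvable for every $\lambda<\lambda^\star$.

Fix such a $\lambda$ and one solution. By (B), among the solutions lying above it
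there is one, $u_\lambda$, with largest integral. Let $u$ be any solution and
$\hat u:=\max\{u,u_\lambda\}$. Given $\lambda'<\lambda$, choose a smooth function
$h$ with $\lambda'f(-\hat u)\leq h\leq\lambda f(-\hat u)$. Use (A) to solve
$\det(w_{j\bar k})=h$ with zero boundary values. The comparison principle gives
$w\geq\hat u$, so $w$ is a subsolution of $(1.1)_{\lambda'}$. By (A), that problem
has a solution above $\hat u$. Letting $\lambda'\uparrow\lambda$ and using (B), we
obtain a solution of $\Plambda$ above $\hat u$. It must coincide with
$u_\lambda$, and therefore $u\leq u_\lambda$. Monotonicity in $\lambda$ now
follows from (A).

Suppose that $u=u_\lambda$ is not semi-stable, and let
$L:=U^{j\bar k}\partial_j\partial_{\bar k}+\lambda f'(-u)$ be the linearized
operator. Its first Dirichlet eigenfunction $\varphi_1>0$ satisfies
$L\varphi_1=\kappa\varphi_1$ with $\kappa>0$. Also,
$Lu=\lambda\big(nf(-u)+uf'(-u)\big)$ is positive on $\partial\Omega$. For small
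$\eta>0$, the function $\varphi:=\varphi_1+\eta u$ therefore satisfies
$L\varphi>0$ in $\overline\Omega$, and it is positive in $\Omega$ by Hopf's lemma.
Then $u+\varepsilon\varphi$ is a strictly plurisubharmonic subsolution for small
$\varepsilon>0$. By (A) there is a solution above it, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:extremal}}]
By (B), it suffices to bound $T_\lambda:=\|u_\lambda\|_{L^\infty(\Omega)}$ for
$\lambda\in(\lambda^\star/2,\lambda^\star)$. In case (a),
Theorem~\ref{thm:apriori} gives $\lambda f(T_\lambda/C)\leq CT_\lambda^n$, and the
bound follows from \eqref{superlinear}.

In cases (b) and (c) we bound the total mass. With $v=-u_\lambda$, inequality
\eqref{semi2} can be written as
\begin{equation}\label{mass}
\int_\Omega f(v)\,k(v)\,dV\leq0,\qquad\textrm{where }\
k:=\frac{f'}{nf}\Psi^2-\Theta .
\end{equation}
We claim that $\Psi$ can be chosen so that $k(t)\to+\infty$ as $t\to+\infty$. In
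case (c) we take $\Psi(t)=t$, which gives
$k(t)=t\big(\frac{tf'(t)}{nf(t)}-1\big)$. In case (b) we set $g:=f^{1/n}$ and,
following Nedev \cite{Nedev}, take $\Psi=g-g(0)$. Since $\Psi^2/g\geq\Psi-g(0)$,
$$
k(t)\geq\int_0^tg'(s)\big(g'(t)-g'(s)\big)\,ds-g(0)g'(t).
$$
The integrand is nonnegative by convexity. Fix $t_1$ with $g(t_1)\geq3g(0)$.
Keeping only the integral over $(0,t_1)$, we get
$k(t)\geq g(0)\big(g'(t)-2g'(t_1)\big)$ for $t\geq t_1$. This tends to infinity,
by convexity and \eqref{superlinear}.

Choose $t_0$ such that $k\geq1$ in $[t_0,+\infty)$. Then \eqref{mass} gives
$$
\int_\Omega f(v)\,dV\leq|\Omega|\,f(t_0)\Big(1+\max_{[0,t_0]}|k|\Big).
$$
The right-hand side is independent of $\lambda$. Since
$\lambda<\lambda^\star<+\infty$, estimate \eqref{alexandrov} bounds $T_\lambda$.
\end{proof}

\end{document}
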